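# Buildings with prescribed spherical residues and uniform lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehn filling and a gluing argument are used to construct buildings with prescribed spherical residues and torsion-free uniform lattices, without the folding map needed in Davis's covering space construction. The examples include Kac–Moody buildings.

## Introduction

Let $(W,S)$ be a Coxeter system with nerve $L$. Davis [8, Thm. 2.5] obtains a building of type $(W,S)$ from a building $\mathcal C'$ of type $(W',S')$ and a *folding*: a simplicial map from $L$ to the nerve of $W'$ which is injective on simplices and preserves the labels $m(s,t)$. When $\mathcal C'$ is finite, $L$ is a flag complex and the new building has a torsion-free uniform lattice [8, Cor. 2.12]. The folding is a serious restriction. A pentagon with all labels 3 folds to no finite Coxeter group, and all the spherical residues have to be found inside the single building $\mathcal C'$.

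We replace $\mathcal C'$ and the folding by local data. A *compatible family* consists of a finite thick building $\mathcal B_T$ of each spherical type $T\subset S$, such that every $A$-residue of $\mathcal B_T$ is isomorphic to $\mathcal B_A$. (All isomorphisms preserve types.) Put
$$A^\perp=\{u\mid m(u,a)=2\text{ for all }a\in A\}.$$
A spherical subset is *sparse* if it has at most one element in each irreducible spherical subset of rank $\ge3$.

**Theorem A.** *Suppose $L$ is a flag complex and either*

*(a) $\dim L\le1$, or*

*(b) $\{s,t\}^\perp$ is sparse whenever $m(s,t)=\infty$.*

*Then for every compatible family there is a building of type $(W,S)$, with spherical residues $\mathcal B_T$, whose automorphism group contains a torsion-free uniform lattice.*

**Theorem B.** *For these $(W,S)$, the automorphism group of every split Kac–Moody building of type $(W,S)$ over a finite field contains a torsion-free uniform lattice.*

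The theorems cover the following types:

- all triangle-free graphs $L$, with arbitrary generalized polygons of matching parameters as residues;
- the reflection groups of all compact Coxeter polytopes in $\mathbb H^2$ and $\mathbb H^3$ with flag nerve;
- in any dimension, word hyperbolic $W$ with flag nerve and no irreducible spherical subset of rank 3.

Finite Coxeter groups satisfy (b) vacuously. Using our buildings and their products as $\mathcal C'$ therefore extends [8, Cor. 2.12]. We do not know whether Theorem A holds for every flag complex.

Davis asked when his buildings have strongly transitive automorphism groups and whether they are Kac–Moody buildings. A uniqueness theorem in §4, valid for all flag nerves, answers both questions for split groups.

**Theorem C.** *If $\mathcal C'$ is the spherical building of a split semisimple group over $\mathbb F_q$, then every building obtained from it by Davis's construction is a Kac–Moody building over $\mathbb F_q$. In particular, its automorphism group is strongly transitive.*

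**Earlier work.** Without the lattice, existence questions of this kind are treated by the blueprints of Ronan–Tits [20]. Lattices on various Fuchsian buildings are due to Bourdon [6], Gaboriau–Paulin [9], Vdovina [24] (even-sided chambers, with possibly different links) and Kangaslampi–Vdovina [15]. Norledge [17] uses Singer cycles when the labels are $2,3,\infty$. Haglund–Paulin [13] construct three-dimensional hyperbolic buildings. Capdeboscq–Thomas [7] find uniform lattices in some complete Kac–Moody groups whose Weyl group is right-angled or a free product of finite groups. See Thomas [21] for a survey. We do not claim that our lattices lie in the complete Kac–Moody group.

The iterated filling in §2 follows a strategy of Agol–Groves–Manning [3] and Huang–Wise [14]. The gluing in §3 descends from Leighton [16], Bass–Kulkarni [5], Woodhouse [26] and Agol [2]. The condition we call tautness is related to the intersection properties of Tits [23] and the coset acyclicity of Otto [18]. Theorem 4.1 is close to Haglund's uniqueness theorem for polygonal buildings [12] and to [20].

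## 1. Basic definitions

Throughout, $S$ is finite and $L$ is a flag complex. A subset of $S$ is *irreducible* if its Coxeter diagram is nonempty and connected. We write $A\perp B$ for $B\subset A^\perp$, and $A+s$ for $A\cup\{s\}$.

### 1.1 Systems

Fix a compatible family and, for each $s$, a cyclic group $Z_s$ acting simply transitively on $\mathcal B_s$. For $I\subset S$, let $F_I$ be the free product of the $Z_s$, $s\in I$, modulo the relations $[Z_s,Z_t]=1$ for $m(s,t)=2$.

An *$I$-system* is a right $F_I$-set on which each $Z_s$ acts freely. Its elements are *chambers*, and the orbits $xF_A$ are its *residues of type $A$*. It is *connected* if it is a single orbit. Inside an $I$-system, $A^\perp$ means $A^\perp\cap I$.

**Lemma 1.1.** *If there is a finite $S$-system $X$ whose spherical residues are the buildings $\mathcal B_T$, then the conclusion of Theorem A holds.*

*Proof.* Assume $X$ connected. Its standard realization $\mathcal U(X,K)$, as in [8, §1.3], is a cube complex with a vertex for each spherical residue. The link at a $T$-residue is the join of the simplicial building $\mathcal B_T$ and the link of $T$ in $L$. Both are flag complexes, so $\mathcal U(X,K)$ is nonpositively curved.

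Let $\mathcal C$ be the set of chambers of the universal cover. Its spherical residues map isomorphically to those of $X$. When $m(s,t)=\infty$, the graph spanned by the chambers and the $s$- and $t$-panels is locally convex, so the $\{s,t\}$-residues of $\mathcal C$ are trees. Thus $\mathcal C$ is a chamber system of type $(W,S)$.

A connected 2-covering of $\mathcal C$ is bijective on spherical residues, so it induces a covering of standard realizations and is trivial. By Tits [23] (see [19, Thm. 4.9]), a simply 2-connected chamber system of Coxeter type whose spherical rank 3 residues are buildings is a building. The deck group acts freely and cocompactly on a CAT(0) complex, so it is a torsion-free uniform lattice. ∎

### 1.2 Taut systems

Residues $R$ and $Rg$ of type $A$, with $g\in F_{A^\perp}$, are *parallel*. A *bridge* between two residues is a residue which meets both and is minimal with this property. A connected system is *taut* if:

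- **(T1)** a nonempty intersection of an $A$-residue and a $B$-residue is an $(A\cap B)$-residue;
- **(T2)** any two bridges between the same pair of residues are parallel.

Write $\kappa(R,R')$ for the type of the bridges. Every residue meeting $R$ and $R'$ contains a bridge. By (T1), a residue of type $A\cup B$ with $A\perp B$ is the product of an $A$-system and a $B$-system. Conversely, such a product of taut systems is taut.

A *class* is a parallelism class of residues of irreducible type. It lies *below* a residue $R$, or below the class of $R$, if one of its members is contained in $R$. For a residue $Q$, let $\Pi(Q)$ be the poset of classes with a member meeting $Q$.

**Lemma 1.2.** *In a taut system let $R,R'$ have types $A,A'$. Put $J=\kappa(R,R')$ and $M=A\cap A'\cap J^\perp$.*

1. *The bridges between $R$ and $R'$ are the $J$-residues of a single $(J\cup M)$-residue.*
2. *If $Q$ meets $R$ and $R'$, then every class below both lies below a member of $\Pi(Q)$ which is below both.*

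*Proof.* Two bridges $k,k'$ are both met by $R$, by $R'$ and by a $J^\perp$-residue. Hence $\kappa(k,k')\subset M$. Conversely, $kg$ is a bridge for $g\in F_M$. This proves (1).

Choose a bridge in $Q$ and a chamber $y\in R$ of that bridge. The irreducible factors of $yF_M$ lie below $R$ and $R'$. Suppose $k\subset R$ and $k'\subset R'$ are parallel, of irreducible type $B$. A $B^\perp$-residue meeting $k$ meets $k'$, so it contains a bridge. Therefore $B\subset M$, and $k$ is parallel to a $B$-residue in $yF_{J\cup M}$. The latter is parallel to a residue in an irreducible factor of $yF_M$. ∎

A *quadrangle* is a sequence of chambers $x_0,\dots,x_4=x_0$, together with types $A_i$ such that $x_i\in x_{i-1}F_{A_i}$.

**Lemma 1.3.** *A connected $I$-system is taut if and only if every quadrangle satisfies:*

- **(Q1)** $x_3\in x_0F_{A_1\cap A_4}F_{A_2\cap A_4}F_{A_3\cap A_4}$;
- **(Q2)** *for all $a,b\in I$ with $m(a,b)\ne2$, either $x_2\in x_1F_{A_1}F_{I-a}F_{A_3}$ or $x_1\in x_0F_{A_4}F_{I-b}F_{A_2}$.*

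*Proof.* Put $R_i=x_iF_{A_i}$. Whenever $\kappa$ is well defined, (Q2) says that $\kappa(R_1,R_3)\perp\kappa(R_2,R_4)$. In a taut system $R_2$ and $R_4$ contain parallel bridges between $R_1$ and $R_3$. This gives (Q2) and, with (T1), also (Q1).

Conversely, (Q1) with $A_2=A_3=\emptyset$ is (T1). If $R_2,R_4$ are bridges between $R_1$ and $R_3$, then (Q1) and minimality give $A_4\subset A_2$. By symmetry $A_2=A_4$, so $\kappa$ is well defined. Now (Q2) says that $R_2$ and $R_4$ are parallel. ∎

If $Q$ has type $T$ and $y,y'\in Q$, then (Q1) shows that
$$[yF_B]\le[y'F_{B'}]\iff B\subset B'\text{ and }y\in y'F_{B'\cap T}F_{B^\perp\cap T}.\tag{1.1}$$
So $\Pi(Q)$ depends only on $Q$ and $I$.

**Lemma 1.4.** *A system whose underlying chamber system is a building is taut.*

*Proof.* (T1) is standard. Let $R,R'$ have types $A,A'$. Let $w$ be the shortest element of $\delta(R,R')$ and let $J$ be its support. The chambers of $R$ at Weyl distance $w$ from a chamber of $R'$ form the residue $\operatorname{proj}_RR'$, of type $A\cap wA'w^{-1}$ [1, §5.3.2]. Since residues are convex, the bridges are the $J$-residues meeting this projection.

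It remains to see that an element $a\notin J$ of $A\cap wA'w^{-1}$ lies in $J^\perp$. Comparing supports gives $aw=wa$, so $w$ fixes the simple root $\alpha_a$. The functional $-(\alpha_a,\cdot)$ lies in the closed fundamental chamber for $W_J$. Its stabilizer is therefore $W_{J\cap a^\perp}$, and so $J\subset a^\perp$. ∎

### 1.3 Trees of pieces

Suppose $m(s,t)=\infty$ and $I=C\sqcup\{s,t\}$. Residues of type $C+s$ or $C+t$ are *pieces*, and residues of type $C$ are *joints*. An $I$-system is a *tree of pieces* if the graph with pieces as vertices and joints as edges is a tree. The pieces meeting a residue $R$ then form a subtree $\tau(R)$.

**Lemma 1.5.** *A tree of taut pieces is taut. If two chambers in the union of a subtree of pieces are joined by an $A$-gallery, they are joined by one inside that union.*

*Proof.* Suppose the gallery makes an $s$- or $t$-step in a piece outside the subtree, and take such a piece farthest away. The gallery enters and leaves it through the same joint. By (T1) in the piece, this part can be replaced by an $A$-gallery in the joint. Repeating this proves the second assertion. In particular, residues meet pieces in residues.

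Suppose $R$ and $R'$ have a common chamber in a piece. Then any joint of that piece which meets both contains a common chamber, since the bridges in the piece are chambers. Hence, if $R\cap R'\ne\emptyset$, it meets every piece and joint of $\tau(R)\cap\tau(R')$. This gives (T1).

For (T2), first suppose $\tau(R)$ meets $\tau(R')$. In each common piece the traces of $R$ and $R'$ have bridges, and adjacent common pieces share one, in their joint. By Lemma 1.2(1), all these bridges have one type $J$ and lie in one $(J\cup M)$-residue, with $M$ as in that lemma. If $U$ meets $R$ and $R'$, the three subtrees have a common piece. By the previous paragraph $U$ meets $R$ and $R'$ there, so it contains one of these bridges.

Now suppose $\tau(R)$ and $\tau(R')$ are disjoint, and let $U,V$ be bridges. Then $\tau(U)$ meets $\tau(V)$. By the first case, $R$ and $R'$ contain bridges $k$ and $kg$ between $U$ and $V$. Here $g\in F_M$, where $M$ is orthogonal to the type of $k$ and contained in the types of $U$ and $V$. For $x\in k\cap U$, the residue $xF_M\subset U$ meets $R$ and $R'$, so it equals $U$. Likewise $V$ is an $M$-residue meeting $k$. Thus $U$ and $V$ are parallel. ∎

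### 1.4 Towers

Let $\mathcal F\subset\mathcal G$ be families of subsets of $S$, each closed under taking subsets.

A *tower* over $\mathcal G$ consists of finite nonempty $F_A$-sets $O_A$, $A\in\mathcal G$, and $F_B$-maps $O_A\to O_B$, $o\mapsto o_B$, for $B\subset A$, compatible with composition. We require that $O_\emptyset$ be a point and that $O_{A\cup B}=O_A\times O_B$ as an $(F_A\times F_B)$-set whenever $A\perp B$ and $A\cup B\in\mathcal G$. The $Z_s$ need not act freely.

A *resolution* over $\mathcal F$ assigns a connected pointed $B$-system $X(o)$ to each $o\in O_B$, $B\in\mathcal F$, subject to the following.

- **(R1)** If $B\subset A\in\mathcal G$ and $o'\in O_A$ lies over $o$, there is an $F_B$-map $X(o)\to O_A$ taking the base point to $o'$. For $A=B$ we call it the *labelling* $\lambda$, and write $\lambda_{B'}(x)=\lambda(x)_{B'}$.
- **(R2)** For $x\in X(o)$ and $B'\subset B$, the pointed residue $(xF_{B'},x)$ is isomorphic to $X(\lambda_{B'}(x))$.

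The resolution is *finite* or *taut* if every $X(o)$ is.

Let $\Gamma(o)$ be the group of label-preserving automorphisms of $X(o)$. It acts simply transitively on each nonempty fiber of $\lambda$. The stabilizer $\Gamma_R$ of a residue has finitely many orbits on $R$.

## 2. Constructing finite systems using Dehn filling

### 2.1 Filling theorems

Let $\Gamma$ be hyperbolic and virtually compact special, and let $\mathcal P$ be a finite almost malnormal collection of infinite quasiconvex subgroups. Let $\mathcal H$ be a finite collection of quasiconvex subgroups which are *full*: their intersections with conjugates of members of $\mathcal P$ are finite or of finite index in those conjugates. Given finite-index normal subgroups $N_P\lhd P$, let $N$ be their normal closure in $\Gamma$. Bars denote images in $\Gamma/N$.

**Theorem 2.1.** *There are finite-index subgroups $\dot P\le P$ such that the following hold whenever $N_P\le\dot P$ for all $P$.*

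1. *$\bar\Gamma$ is hyperbolic and virtually compact special.*
2. *For $H\in\mathcal H$, the group $\bar H$ is quasiconvex, and $H\cap N$ is generated by those conjugates of the $N_P$ which lie in $H$.*
3. *Suppose finitely many statements $1\notin p_1(H_1\setminus S_1)\cdots p_n(H_n\setminus S_n)$, valid in $\Gamma$, are given in advance, with $p_i\in\Gamma$ and $S_i\subset H_i\in\mathcal H$. They remain valid for $\bar p_i,\bar H_i,\bar S_i$.*
4. *If $H,H'\in\mathcal H$ and $\bar H\cap\bar g\bar H'\bar g^{-1}$ is infinite, then $H\cap gH'g^{-1}$ is infinite for some lift $g$ of $\bar g$.*

*Proof.* Part (1) is Wise's Malnormal Special Quotient Theorem [25, Thm. 12.2], [4]. Part (2) is Groves–Manning [10, Props. 4.5, 4.6], after [3]. Part (3) is [11, Thm. 6.5]. The last two concern sufficiently long $\mathcal H$-fillings, which ours are by residual finiteness and fullness.

Part (4) is a standard consequence (compare [14, §2]). By [10, Props. 2.2, 4.5], the cusped spaces of the quotients are uniformly hyperbolic, and the subgroups $\bar H$ are uniformly relatively quasiconvex. An infinite intersection contains an element of infinite order, which is loxodromic because the $\bar P$ are finite. A geodesic between its fixed points meets the Cayley graph at a point uniformly close to $\bar H$ and to $\bar g\bar H'$. So $\bar g\in\bar H\bar b\bar H'$, with $b$ in a finite set independent of the filling.

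For each such $b$, apply (3) to $1\notin b^{-1}(H\setminus S_1)bH'$, where $S_1=H\cap bH'b^{-1}$. This gives $\bar H\cap\bar b\bar H'\bar b^{-1}=\bar S_1$, and (4) follows. ∎

### 2.2 Extending a resolution

Fix $e=\{s,t\}$ with $m(s,t)=\infty$, and a family $\mathcal F'$ closed under taking subsets. Call a member of $\mathcal F'$ *new* if it contains $e$, and *old* otherwise. Let $\mathcal F$ be the family of old sets.

**Proposition 2.2.** *Given a tower over $\mathcal G\supset\mathcal F'$, every finite taut resolution over $\mathcal F$ extends to a finite taut resolution over $\mathcal F'$.*

*Proof.* For a new set $I=C\sqcup e$ and $o\in O_I$, start with the joint $X(o_C)$ and its map to $O_I$. Attach the two pieces prescribed by its labels, extend the map by (R1), and continue indefinitely. The resulting tree of pieces is the *unfolding* of $o$. By Lemma 1.5, the unfoldings form a taut resolution over $\mathcal F'$.

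For every irreducible new $I$ and every $o\in O_I$, we have:

- (i) $X(o)$ is taut;
- (ii) $\Gamma(o)$ is hyperbolic and virtually compact special, with quasiconvex residue stabilizers;
- (iii) if $\Gamma_R\cap\Gamma_{R'}$ is infinite, then $\kappa(R,R')$ is old.

Indeed, $\Gamma(o)$ acts properly and cocompactly on the tree of pieces, and $\Gamma_R$ acts cocompactly on $\tau(R)$. An infinite subgroup cannot preserve two disjoint subtrees.

We now treat the irreducible new sets $A$ in order of increasing size. At each step we pass to quotients so that the systems of type $A$ become finite, while (R1), (R2) and (i)–(iii) persist. Systems of reducible type are always the products of their factors. When we reach $A$, all residues of type $B\subsetneq A$ are finite.

**The subgroups to be filled.** Let $I\supsetneq A$ be irreducible and $o\in O_I$. Put $X=X(o)$ and $\Gamma=\Gamma(o)$. Let $R$ be an $A$-residue, and let $U$ be a residue of type $B$ with $\Gamma_R\cap\Gamma_U$ infinite.

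This group acts freely on the union of the bridges between $R$ and $U$. That union has type $J\cup M$, with $M\subset A\cap B$ and $M\perp J$. By (iii) its $J$-factor is finite. So its $M$-factor is infinite, which forces $M=A$. Hence
$$U\text{ contains a residue parallel to }R,\quad\text{and }\Gamma_R\le\Gamma_U.\tag{2.1}$$

Since $A^\perp$ is old, $\Gamma_R$ has finite index in the stabilizer of $RF_{A^\perp}$. Let $\mathcal P$ consist of these stabilizers, one for each orbit of infinite $(A\cup A^\perp)$-residues. Let $\mathcal H$ contain one stabilizer for each orbit of residues. By (2.1), $\mathcal P$ is almost malnormal and the members of $\mathcal H$ are full.

**The quotients.** Choose finite-index normal subgroups $N(o')\lhd\Gamma(o')$, $o'\in O_A$, compatible with change of base point and trivial when $\Gamma(o')$ is finite. We will require them to lie in finitely many given finite-index subgroups.

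For an $A$-residue $R\cong X(o')$, the group $\Gamma_R$ has finite index in $\Gamma(o')$. So we may assume that $N(o')$ is a subgroup $N_R\le\Gamma_R$. It depends only on the class of $R$, and $gN_Rg^{-1}=N_{gR}$. Let $N$ be generated by all the $N_R$, and replace $X$ by $N\backslash X$. We may assume that Theorem 2.1 applies, simultaneously for all $I$ and $o$.

By Theorem 2.1(2) and (2.1), $N\cap\Gamma_U$ is generated by the $N_R$ with $R\subset U$. Thus each residue undergoes exactly its own quotient construction, and is unchanged if its type does not contain $A$. This proves (R2).

For (R1), require $N(o')$ to preserve each of the finitely many $F_A$-maps from $X(o')$ to sets of the tower. An equivariant map on a connected system is determined by one value, so the maps in (R1) are then $N$-invariant. Conditions (ii) and (iii) follow from Theorem 2.1(1), (2) and (4).

**Tautness.** Each instance of (Q1) or (Q2) asserts that a quadrangle of given types has $x_i\in x_{i-1}\Phi_i$ for some $i$, where the $\Phi_i$ are fixed, possibly empty, subsets of $F_I$.

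Choose finitely many triples $(U,u,v)$, with $u,v\in U$ and $\Gamma_U\in\mathcal H$, so that every residue with two marked chambers is $\Gamma$-equivalent to some $(U,u,hv)$ with $h\in\Gamma_U$. Lift a quadrangle of $N\backslash X$ to a chain in $X$ whose $i$th side is equivalent to $(U_i,u_i,h_iv_i)$. Define $p_i\in\Gamma$ by $p_iu_i=v_{i-1}$, with indices mod 4. Then $p_1h_1\cdots p_4h_4\in N$.

Any choice of the $h_i$ for which this product is $1$ describes a quadrangle of $X$. So, with $S_i=\{h\in\Gamma_{U_i}\mid hv_i\in u_i\Phi_i\}$, tautness of $X$ gives
$$1\notin p_1(\Gamma_{U_1}\setminus S_1)\cdots p_4(\Gamma_{U_4}\setminus S_4).$$
There are finitely many such statements. By Theorem 2.1(3), some $\bar h_i$ lies in $\bar S_i$, as required.

Finally, for $I=A$, replace $X(o')$ by the finite system $N(o')\backslash X(o')$. Its proper residues have bounded size. By residual finiteness we may assume that they embed and that all quadrangles with proper types lift. Conditions (Q1) and (Q2) are trivial when some $A_i=I$. ∎

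List the pairs with $m=\infty$ as $e_1,\dots,e_n$. Let $\mathcal F_k$ be the family of subsets of $S$ containing none of $e_{k+1},\dots,e_n$. Since $L$ is a flag complex, $\mathcal F_0$ is the family of spherical subsets.

### 2.3 Triangle-free nerves

Suppose $\dim L\le1$. For each spherical $T$, choose an $F_T$-action on $\mathcal B_T$ whose $Z_s$-orbits are the $s$-panels, using the product action when $T$ is reducible.

**Theorem 2.3.** *There is a finite $S$-system whose spherical residues are these $F_T$-sets. Hence Theorem A holds in case (a).*

*Proof.* We use induction on $|S|$, the spherical case being trivial. Choose a vertex $v$ whose star $S_2$ is not all of $S$, and put $S_1=S-v$. Then $S_1\cap S_2$ contains no edge of $L$, and every spherical set lies in $S_1$ or $S_2$. Let $Y_i$ be the $S_i$-system given by induction.

Let $\mathcal G$ consist of the subsets of $S_1$ and those of $S_2$. If $A\subset S_i$ is irreducible and contains an edge of $L$, put $O_A=Y_i$. Otherwise let $O_A$ be a point. Because $L$ has no triangles, a set containing an edge is orthogonal to no generator. So identity maps and constant maps make this a tower.

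For spherical $T$, put $X(o)=oF_T$ if $T$ is irreducible of rank 2, and $X(o)=F_T$ otherwise. This is a finite taut resolution by Lemma 1.4. Applying Proposition 2.2 to the families $\mathcal F_k\cap\mathcal G$ in turn extends it over $\mathcal G$.

We obtain finite $S_i$-systems $X_i$ in which all $(S_1\cap S_2)$-residues are isomorphic to one system, since $O_{S_1\cap S_2}$ is a point. Identify $|X_2|$ copies of $X_1$ with $|X_1|$ copies of $X_2$ as $F_{S_1\cap S_2}$-sets. The two actions combine to give the required $S$-system. ∎

## 3. Constructing towers

In higher dimensions the tower has to be built together with its resolution. To keep the gluing possible, we arrange that the labels of different residues are as independent as they can be.

### 3.1 Free families

Let $\Pi$ be a finite poset. Consider finite-valued random variables $(\xi_p)_{p\in\Pi}$ such that $\xi_q$ is a fixed function of $\xi_p$ whenever $q<p$. The family is *free* if each $\xi_p$ is independent of $(\xi_q)_{q\not\ge p}$, given $(\xi_q)_{q<p}$. At a greatest element this condition is vacuous.

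Revealing the variables in increasing order shows that freeness is equivalent to the existence of functions $k_p$ with
$$\Pr(\xi_D=v_D)=\prod_{p\in D}k_p(v_p)\tag{3.1}$$
for every down-set $D$ and every compatible family of values $v_D$. One may take $k_p(v)=\Pr(\xi_p=v\mid\xi_{<p}=v_{<p})$. Three facts follow:

- the law of a free family is determined by the laws of its members;
- for down-sets $D,D'$, the variables $\xi_D$ and $\xi_{D'}$ are independent given $\xi_{D\cap D'}$;
- independent free families over $\Pi$ combine to a free family.

**Lemma 3.1.** *Let $(\xi_p)$ be free.*

1. *Let $D_0$ be a down-set, and let $(D_j)$ be an increasing family of down-sets indexed by a finite poset, with $D_i\cap D_j\subset D_0\cup\bigcup_{l\le i,j}D_l$. Then $(\xi_{D_j})$ is free, given $\xi_{D_0}$.*
2. *Suppose $\zeta$ determines all the $\xi_p$. Let $(\xi'_p)$ be a family, with restriction maps not depending on $\zeta$, such that $\xi'_p$ determines $\xi_p$. Suppose that, given $\zeta$, this family is free and the law of $\xi'_p$ depends only on $\xi_p$. Then $(\xi'_p)$ is free.*

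*Proof.* For (1), the down-sets $D_0\cup D_j$ and $D_0\cup\bigcup_{i\not\ge j}D_i$ intersect in $D_0\cup\bigcup_{l<j}D_l$. For (2), the conditional factor for $\xi'_p$ in (3.1) depends only on the value of $\xi'_p$. Multiplying it by the factor for $\xi_p$ gives an unconditional formula (3.1). ∎

A tower over $\mathcal F$, with a taut resolution, is *independent* if the following hold.

- **(I1)** Each map $O_A\to O_B$ takes the uniform measure to the uniform measure.
- **(I2)** Let $T\subset A\in\mathcal F$, with $T$ sparse. Choose $o\in O_A$ uniformly, given $o_T$, and let $Q$ be the $T$-residue of the base point of $X(o)$. Then the labels of the classes in $\Pi(Q)$ form a free family.

Here we fix for each class $\gamma$ a member $R_\gamma=yF_B$ with $y\in Q$, and its label is $\lambda_B(y)$. By (1.1), condition (I2) involves only the tower and the spherical systems $Q$. For reducible $A$ it follows from (I2) for the factors.

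### 3.2 The spherical tower

Call an irreducible spherical set *algebraic* if it has rank $\ge2$ and lies in an irreducible spherical set of rank $\ge3$. For such $T$, Tits's classification [22] identifies $\mathcal B_T$ with the building of an adjoint quasi-split simple group over a finite field. Let $G_T$ be its group of rational points.

Use the standard pinned models, so that standard Levi subgroups give embeddings $\mathcal B_A\to\mathcal B_T$ compatible with composition. This needs three conventions.

- In characteristic 2, fix an arrow on each edge labelled 4 with equal parameters, to choose between types $B$ and $C$.
- For a twisted group, mark a connected set of representatives of the Frobenius orbits on the Dynkin diagram. This is unique up to the diagram automorphism and is inherited by irreducible subsets.
- For each $s$, identify $\mathcal B_s$ once and for all with the building of each rank one model that occurs at $s$.

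A *chart* of an irreducible residue of $\mathcal B_T$ is a $G_T$-translate of the standard embedding having that residue as its image. The stabilizer of an $A$-residue induces the full adjoint group of type $A$ on it. Charts are preserved by composition and by parallel translation. If $T$ is irreducible of rank 2 and not algebraic, every bijection from $\mathcal B_s$ to an $s$-panel is a chart.

**Lemma 3.2.** *Let $G_T$ be as above, or any split adjoint simple group over a finite field, and let $x$ be a chamber. On each proper irreducible residue through $x$, let an element $b_A$ of its adjoint group be given, fixing $x$. If these agree under restriction, they are all induced by one element of $G_T$.*

*Proof.* Write the stabilizer of $x$ as $H\ltimes U$. The torus $H$ is the product of the rank one adjoint tori, so we may assume that every $b_A$ is unipotent. Let $U_A$ be the subgroup corresponding to the positive roots supported in $A$. It acts faithfully on the $A$-residue, and $U$ acts there through the retraction $U\to U_A$ which kills the other root groups.

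Take the sets $A$ in increasing order, and suppose the earlier $b_{A'}$ have been made trivial. Lift $b_A$ to $u\in U_A$. The retraction of $u$ to an earlier $U_{A'}$ lies in $U_{A\cap A'}$, and is trivial by compatibility. So multiplying by $u^{-1}$ makes $b_A$ trivial without disturbing the earlier ones. ∎

For irreducible spherical $A$, a *decoration* of $\mathcal B_A$ is a choice of a chart for each proper irreducible residue, invariant under parallel translation. Let $O_A$ be the set of pairs consisting of a decoration and a chamber. The charts of the panels define an $F_A$-action; in rank one we use the given action of $Z_s$.

Pulling back by the chart of the $B$-residue through the chamber defines $O_A\to O_B$. Take products for reducible types, and put $X(o)=oF_A$. This is a tower over $\mathcal F_0$ with a finite taut resolution.

**Lemma 3.3.** *This tower is independent.*

*Proof.* The charts of distinct classes are independent and uniform, which gives (I1). For (I2), assume that $A$ is irreducible and $T\ne A$. Sparseness gives $|T|\le1$. If $|A|\le2$, the proper classes are panels with independent labels, and we are done. So let $|A|\ge3$. By transitivity of $G_A$ we may fix the base chamber $x$.

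Consider a proper irreducible residue $R=yF_B$. Suppose some charts have been revealed, and those below $R$ are exactly the ones below its proper subresidues through $y$. We claim that $\lambda_B(y)$ is then uniform among the $v\in O_B$ with the correct images in all $O_{B'}$, $B'\subsetneq B$.

By Lemma 3.2, each such $v$ is carried to the revealed data by some chart of $R$. These charts form a coset of the pointwise stabilizer of the proper subresidues through $y$. Each of them, together with $v$, determines the remaining charts below $R$. This proves the claim. Call the resulting probability $k_B(v)$.

For $T=\emptyset$, revealing classes in increasing order gives (3.1). Let $T=\{u\}$. The classes of $\Pi(Q)$ with no member through $x$ are the $[yF_B]$ with $y\in Q-x$ and $u\notin B\cup B^\perp$. Such a class lies below $[xF_{B'}]$ exactly when $B+u\subset B'$.

Given a down-set $D$ of proper classes containing $[Q]$, first reveal the charts below its classes through $x$. Then treat its remaining unrevealed classes in increasing order. By Lemma 1.2(2), the claim applies at each step. The probability of given labels is therefore the product of the factors $k$ over $D$, omitting those for $[yF_B]$, $y\ne x$, with $[xF_{B+u}]\in D$. The omitted factors are positive functions of the label of $[xF_{B+u}]$. Dividing the factor of that class by them gives (3.1). ∎

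### 3.3 Extending a tower

Keep the notation $e,\mathcal F,\mathcal F'$ of §2.2. Suppose given an independent tower over $\mathcal F$ with a finite taut resolution.

For a new set $I=C\sqcup e$, define a random pointed tree of labelled pieces $Y_I$ as follows. Begin with the joint $X(o)$, for uniform $o\in O_C$. Whenever a joint $yF_C$ lacks its piece of type $C+s$, attach $X(o')$, with $o'\in O_{C+s}$ uniform over $\lambda_C(y)$ and independent of the other choices. Do the same for $t$. By (I1), the law of $Y_I$ is invariant under moving the base point by $F_I$.

For $C'\subset C$, conditions (I1) and (I2) with $T=\emptyset$ show that $\lambda_{C'+s}(y)$ is uniform over $\lambda_{C'}(y)$, given $\lambda_C(y)$. Consequently:

$(*)$ *Given everything built so far, a residue is continued into the next piece by the same rule, applied to its own labels. In particular, a residue of new type $B$ grows like $Y_B$.*

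**Lemma 3.4.** *Suppose a finite subtree $Z$ of pieces has been built, and $Q\subset Z$ is a residue of type $T$. Let the next piece $P$ be attached along the joint $E$. If $M=T\cap C\cap\kappa(Q,E)^\perp$ is sparse, then, given $Z$, the labelled sets $R_\gamma\cap P$, $\gamma\in\Pi(Q)$, form a free family.*

*Proof.* Say $P$ has type $C+s$. By Lemma 1.2(1), some $M$-residue $Q^*\subset E$ meets every bridge between $Q$ and $E$. Hence it meets every $R_\gamma$ which meets $P$. By Lemma 1.5, it can be chosen knowing only $Z$.

Apply (I2) to $Q^*$ in $P$. Let $D_0\subset\Pi(Q^*)$ consist of the classes with type contained in $C$. Conditioning on $Z$ amounts to conditioning on their labels. Let $D_\gamma$ consist of $D_0$ and the classes of $\Pi(Q^*)$ below $\gamma$.

Parallel residues whose type contains $s$ meet the same joints, since $s^\perp\subset C$. So $D_\gamma$ is determined by $Z$, and given $Z$ its labels carry the same information as $R_\gamma\cap P$. By Lemma 1.2(2), the $D_\gamma$ satisfy the hypothesis of Lemma 3.1(1). ∎

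**Proposition 3.5.** *If $e^\perp$ is sparse, the tower extends over $\mathcal F'$ so that (R1), (I1) and (I2) still hold.*

*Proof.* We construct $O_I$ for the irreducible new sets $I$ in order of increasing size, and take products for reducible sets.

**States.** In a pointed tree of pieces, let $P_s,P_t$ be the two pieces at the base point and let $P_0$ be their joint. For $\epsilon=s,t$, let $\beta^\epsilon$ be the union of the pieces within distance 2 of $P_\epsilon$, with their old labels. Let $\beta^0$ be the union of the pieces within distance 2 of both.

For $\epsilon\in\{s,t,0\}$, an *$\epsilon$-state of type $I$* records the pointed labelled set $\beta^\epsilon$, together with labels $\lambda_B(y)\in O_B$ for all $y\in P_\epsilon$ and all irreducible new $B\subsetneq I$. Once $O_I$ is defined, each of its elements has an $\epsilon$-state, read from its unfolding. We define probability measures $\mu_I^\epsilon$ on states and maintain the following.

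- **(H)** The $\epsilon$-state of a uniform element of $O_I$ has law $\mu_I^\epsilon$.

To define $\mu_I^\epsilon$, first take $\beta^\epsilon$ from $Y_I$. Then go through the proper new classes of $\Pi(P_\epsilon)$ in increasing order. For such a class $[R]=[yF_B]$, the choices already made give $(R,y)$ an $\epsilon$-state of type $B$. Choose $\lambda_B(y)$ uniformly among the elements of $O_B$ with that state. Extend it over $R\cap P_\epsilon$ by (R1), and then by parallel translation. Since $B^\perp\subset C$, parallel translation preserves every joint. So the rule does not depend on the choice of $(R,y)$.

Inside $R$, this is the procedure defining $\mu_B^\epsilon$. By $(*)$ and (H) for $B$, the required elements exist, and we have:

$(**)$ *Given $\beta^\epsilon$, the labels of the proper classes in $\Pi(P_\epsilon)$ form a free family. The label of a new class $[R]$ is uniform among the elements whose $\beta^\epsilon$ is $R\cap\beta^\epsilon$.*

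For a residue $Q\subset P_\epsilon$, the subfamily indexed by the proper classes of $\Pi(Q)$ is also free, by Lemmas 1.2(2) and 3.1(1).

**The two sides match.** We claim that $\mu_I^s$, and likewise $\mu_I^t$, restricts to $\mu_I^0$. Condition on $\beta^0$. The remaining pieces of $\beta^s$ are attached independently, along joints $E$ which can be reached from $P_0$ only by using both $s$ and $t$. Thus $\kappa(P_0,E)^\perp\subset e^\perp$ is sparse.

By Lemma 3.4, the sets $R_\gamma\cap\beta^s$, $\gamma\in\Pi(P_0)$, form a free family. By $(**)$ and Lemma 3.1(2), the labels of the proper classes in $\Pi(P_0)$ are then free under $\mu_I^s$. By $(*)$, $(**)$ and (H), each new label is uniform among the elements with the given $\beta^0$. Under $\mu_I^0$ these labels are also free, with the same individual laws. So the joint laws agree.

**Gluing.** The measure $\mu_I^s$ has finite support and rational weights, and is invariant under moving the base point by $F_{C+s}$. So there is a finite disjoint union $O^s$ of pieces, equivariantly marked by $s$-states, in which a uniform chamber has state of law $\mu_I^s$. Construct $O^t$ similarly, with $|O^t|=|O^s|$.

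Each $0$-state occurs equally often in $O^s$ and $O^t$, and it determines the pointed joint with all its $0$-states. Hence there is an $F_C$-bijection $O^s\to O^t$ preserving $0$-states. Identifying the two sets gives an $F_I$-set $O_I$. Its pieces belong to the given resolution, so (R1) holds.

The recorded labels define the maps $O_I\to O_B$. For irreducible new $B$, they are equivariant under $F_{B-t}$ on $O^s$ and under $F_{B-s}$ on $O^t$, and invariant under $F_{B^\perp}$. They are compatible with composition by the choice of the labels.

The recorded $\beta^s$ and $\beta^t$ agree on $\beta^0$ at every joint. By induction on the radius, they agree with the actual neighborhoods in the unfolding. This proves (H).

**Independence.** Let $T\subset I$ be sparse. It is spherical, so we may assume $t\notin T$. Then the $T$-residue $Q$ at the base point lies in $P_s$. Condition on its label.

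For $\gamma\in\Pi(Q)$, let $\xi^r_\gamma$ be the labelled part of $R_\gamma$ in the pieces within distance $r$ of $P_s$. The family $(\xi^0_\gamma)$ is free, by (I2) for $C+s$ and Lemmas 1.2(2) and 3.1(1). Lemma 3.4 applies at every further piece, since subsets of $T$ are sparse. With $(*)$ and Lemma 3.1(2), it shows that $(\xi^1_\gamma)$ and then $(\xi^2_\gamma)$ are free. One more application of Lemma 3.1(2), using $(**)$, gives (I2).

The label in $O_B$ is uniform for every irreducible $B\subset I$, by $(*)$, $(**)$ and (H). The labels of the factors of a reducible $B$ are independent, by (I2) with $T=\emptyset$. This gives (I1). ∎

### 3.4 The main construction

**Theorem 3.6.** *Theorem A holds in case (b).*

*Proof.* Start with the tower of §3.2. Pass from $\mathcal F_{k-1}$ to $\mathcal F_k$ by extending the tower with Proposition 3.5 and then the resolution with Proposition 2.2. Since $S\in\mathcal F_n$, we end with a finite $S$-system. By (R2), its spherical residues are decorated copies of the $\mathcal B_T$. Apply Lemma 1.1. ∎

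**Examples 3.7.**

1. Take a hyperbolic $p$-gon, $p\ge4$, with all angles $\pi/3$. Assign to its vertices any $p$ projective planes of one finite order. Case (a) gives a Fuchsian building with these links and a torsion-free uniform lattice. The planes need have no automorphisms, and $p$ may be odd.

2. If $W$ is word hyperbolic, then $\{s,t\}^\perp$ is spherical whenever $m(s,t)=\infty$. So (b) holds if there is no irreducible spherical subset of rank 3.

3. Let $W$ be the reflection group of a compact polyhedron in $\mathbb H^3$ with flag nerve, so that $L$ is a 2-sphere. An edge in $\{s,t\}^\perp$ lies in just two triangles, obtained by adding $s$ and $t$, and both are reducible. Hence (b) holds. Vertices of types $A_3$ and $B_3$ are allowed.

## 4. Kac–Moody buildings and a question

Fix a generalized Cartan matrix with Weyl group $(W,S)$, and a prime power $q$. For spherical $T$, let $\mathcal B_T$ be the building of the corresponding split adjoint group $G_T$ over $\mathbb F_q$. Its panels are projective lines. Call an isomorphism *projective* if it is projective on each panel. The projective automorphisms of $\mathcal B_T$ form exactly $G_T$, because in each irreducible factor of rank $\ge2$ the other type-preserving automorphisms involve a nontrivial field automorphism [22, §5].

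A building of type $(W,S)$ is *split* if its panels carry structures of projective lines over $\mathbb F_q$ for which every spherical residue is projectively isomorphic to the appropriate $\mathcal B_T$. The Kac–Moody building is split, its spherical residues being the buildings of its Levi subgroups.

**Theorem 4.1.** *If $L$ is a flag complex, every split building is isomorphic to the Kac–Moody building.*

*Proof.* Let $\mathcal C_1,\mathcal C_2$ be split and fix $c\in\mathcal C_1$. The *gate* of a residue is its chamber nearest to $c$. List the spherical residues of $\mathcal C_1$ by increasing distance from $c$, and at equal distance by increasing rank. We claim that a residue $R$, of type $T$ and with gate $x$, either lies in an earlier residue or meets the earlier ones only in its proper subresidues through $x$.

Suppose $z\in R$ lies in no such subresidue, but lies in an earlier residue $R'$ of type $T'$. Then $\delta(x,z)$ has support $T$. The gate of $R'$ is not $x$, since otherwise $T\subset T'$. Let $z_0$ be the gate of $R\cap R'$. It is not the gate of $R'$, since $R'$ is no farther from $c$ than $x$ is. So some $d\in T'\setminus T$ is a right descent of $\delta(c,z_0)$.

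If $a\ne d$ and $d$ are both descents of $w$, then $m(a,d)<\infty$ and $d$ is a descent of $wa$. Apply this along a minimal gallery from $z_0$ to $x$. We find that $d$ is a descent of $\delta(c,x)$, and that $m(a,d)<\infty$ for each $a$ in the support of $\delta(x,z_0)$. The other elements of $T$ lie in $T'$. Since $L$ is a flag complex, $T+d$ is spherical. The $(T+d)$-residue of $x$ contains $R$ and is nearer to $c$. This proves the claim.

Now define $\phi:\mathcal C_1\to\mathcal C_2$ one residue at a time, so that it is a projective isomorphism on each. Choose $\phi(c)$ arbitrarily. By the claim, we need only extend a map given on the proper subresidues through a gate. This is trivial in rank one. For reducible type, take the product of the maps on the factors. Otherwise use Lemma 3.2.

The resulting map induces a covering of standard realizations. These are contractible, so $\phi$ is an isomorphism. ∎

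*Proof of Theorem B.* Take $Z_s$ to be a cyclic subgroup of $PGL_2(q)$ acting simply transitively on the projective line. Each free $Z_s$-orbit then has a well-defined projective structure.

In case (a), choose the actions in §2.3 through projective charts of the panels. In case (b), treat every irreducible spherical set of rank $\ge2$ as algebraic in §3.2, using the given split groups. The proof of Lemma 3.3 is unchanged. In both cases the building constructed is split, and Theorem 4.1 applies. ∎

*Proof of Theorem C.* A folding is injective on any set of pairwise adjacent vertices. Since $W'$ is finite, such a set is spherical, so the nerve of $W$ is a flag complex.

Pull back the Cartan matrix of $\mathcal C'$ along the edges of the nerve, and put $-2$ in the remaining off-diagonal places. The covering projection takes each spherical residue of Davis's building isomorphically to a residue of $\mathcal C'$ [8, §2.1]. The building is therefore split, and Theorem 4.1 applies. The Kac–Moody group acts strongly transitively on it by its BN-pair. ∎

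**Question.** Does Theorem A hold for every flag nerve?

Proposition 2.2 and Theorem 4.1 need no further hypothesis. Sparseness enters only in Lemma 3.3 and Proposition 3.5, where it makes the labels of residues running side by side along an $\{s,t\}$-tree sufficiently independent. Our argument does not supply this independence in general.

## References

[1] P. Abramenko, K. Brown, *Buildings*, Grad. Texts in Math. 248, Springer (2008).

[2] I. Agol, *The virtual Haken conjecture*, Doc. Math. 18 (2013).

[3] I. Agol, D. Groves, J. Manning, *Residual finiteness, QCERF and fillings of hyperbolic groups*, Geom. Topol. 13 (2009).

[4] I. Agol, D. Groves, J. Manning, *An alternate proof of Wise's Malnormal Special Quotient Theorem*, Forum Math. Pi 4 (2016).

[5] H. Bass, R. Kulkarni, *Uniform tree lattices*, J. Amer. Math. Soc. 3 (1990).

[6] M. Bourdon, *Sur les immeubles fuchsiens et leur type de quasi-isométrie*, Ergodic Theory Dynam. Systems 20 (2000).

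[7] I. Capdeboscq, A. Thomas, *Cocompact lattices in complete Kac–Moody groups with Weyl group right-angled or a free product of spherical special subgroups*, arXiv:1203.2680.

[8] M. W. Davis, *Examples of buildings constructed via covering spaces*, Groups Geom. Dyn. 3 (2009); numbering as in arXiv:0809.5097.

[9] D. Gaboriau, F. Paulin, *Sur les immeubles hyperboliques*, Geom. Dedicata 88 (2001).

[10] D. Groves, J. Manning, *Quasiconvexity and Dehn filling*, Amer. J. Math. 143 (2021); arXiv:1708.07968.

[11] D. Groves, J. Manning, *Hyperbolic groups acting improperly*, Geom. Topol. 27 (2023); arXiv:1808.02325.

[12] F. Haglund, *Existence, unicité et homogénéité de certains immeubles hyperboliques*, Math. Z. 242 (2002).

[13] F. Haglund, F. Paulin, *Constructions arborescentes d'immeubles*, Math. Ann. 325 (2003).

[14] J. Huang, D. Wise, *Stature and separability in graphs of groups*, arXiv:1904.06021.

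[15] R. Kangaslampi, A. Vdovina, *Cocompact actions on hyperbolic buildings*, Internat. J. Algebra Comput. 20 (2010).

[16] F. T. Leighton, *Finite common coverings of graphs*, J. Combin. Theory Ser. B 33 (1982).

[17] W. Norledge, *Singer cyclic lattices of type M*, arXiv:1711.09332.

[18] M. Otto, *Highly acyclic groups, hypergraph covers, and the guarded fragment*, J. ACM 59 (2012).

[19] M. Ronan, *Lectures on Buildings*, Academic Press (1989).

[20] M. Ronan, J. Tits, *Building buildings*, Math. Ann. 278 (1987).

[21] A. Thomas, *Lattices in hyperbolic buildings*, arXiv:1204.0287.

[22] J. Tits, *Buildings of Spherical Type and Finite BN-Pairs*, Lecture Notes in Math. 386, Springer (1974).

[23] J. Tits, *A local approach to buildings*, in *The Geometric Vein*, Springer (1981).

[24] A. Vdovina, *Combinatorial structure of some hyperbolic buildings*, Math. Z. 241 (2002).

[25] D. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Ann. of Math. Stud. 209 (2021).

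[26] D. Woodhouse, *Revisiting Leighton's theorem with the Haar measure*, Math. Proc. Cambridge Philos. Soc. 170 (2021).
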